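# A short proof of the split property for locally covariant quantum field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fewster showed that the split property of a locally covariant quantum field theory can be carried, for any prescribed pair of regions, between globally hyperbolic spacetimes with oriented-diffeomorphic Cauchy surfaces. A simpler proof is given here. One explicit family of interpolating metrics is fixed before any regions are chosen. The chain rule, applied to a bump function, then shows that the induced isomorphisms displace local algebras by arbitrarily little. The split theorem, its Reeh–Schlieder counterpart, their combination and results on distal splitting are all read off from the same two inclusions.

## 1 Introduction

Laboratories at spacelike separation should be able to prepare their systems independently. Algebraic quantum field theory (QFT) captures this by the *split property*: if one region lies well inside another, then a type I factor lies between their von Neumann algebras [7]. In Minkowski space this is known for free fields [4] and for theories obeying a nuclearity condition [5]. Verch [17] and D'Antoni and Hollands [6] treated linear fields in curved spacetimes, using the deformation method of Fulling, Narcowich and Wald [12].

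The model-independent theorem, set in locally covariant QFT [3], is due to Fewster [8, Thm 3.4]. Suppose that a state on one spacetime is split for all regular Cauchy pairs. Then any spacetime with oriented-diffeomorphic Cauchy surfaces has, for each such pair, a state that is split for it and is obtained by deformation. The partial Reeh–Schlieder property of Sanders [16] can be achieved at the same time [8, Thm 3.14].

The proof in [8], which the later accounts [9, 11] follow, moves the regions through spacetime. It introduces a preorder on pairs of regions and estimates the spreading of balls in an optical metric. The given pair is stepped to an intermediate Cauchy surface using the first metric, and then onwards using the second. An interpolating metric is fitted around these choices, and both steps are checked again in that metric. The construction is rerun, with modifications, for the Reeh–Schlieder, combined and distal statements.

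We fix the deformations first, by a formula whose only parameter is the duration $\epsilon$ of the interpolation. A compactly supported function on the Cauchy surface changes by $O(\epsilon)$ along any causal curve crossing the interpolation, whichever metric governs the curve at a given moment. This estimate replaces the preorder, the optical balls, the intermediate pair and Lemmas 2.4–2.6 of [8]. It is symmetric in the two spacetimes and every conclusion holds for all small $\epsilon$, so the variants need no further construction.

Several ingredients are inherited. Narrowing the light cones during an interpolation goes back to [12], and our formula realizes the cone conditions used in [10, Prop. 2.4] and [8]; see also [14]. Deforming over a short time is already part of the argument in [8]. Trapping a deformed local algebra between two undeformed ones is the method of [16, Prop. 3.4], the closest antecedent of Proposition 3.2 below. Deformation was applied to modular nuclearity in [13]. None of these results is assumed here: the proof of the main theorem uses only textbook causality theory and the Bernal–Sánchez splitting, on which [8] also relies.

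Section 2 fixes the setting. Section 3.1 proves the main result, Theorem 3.3, and the rest of Section 3 recovers its companions.

## 2 Preliminaries

### 2.1 The category Loc

The objects of $\mathsf{Loc}$ are the oriented and time-oriented globally hyperbolic spacetimes of a fixed dimension $n\ge2$, with signature $+-\cdots-$ and finitely many components. Morphisms are isometric embeddings that respect both orientations and have causally convex image. A morphism is *Cauchy* if its image contains a Cauchy surface. We write $\mathscr O(M)$ for the nonempty open causally convex subsets of $M$ with finitely many components. Each $O\in\mathscr O(M)$ gives an object $M|_O$ and an inclusion morphism $\iota_O:M|_O\to M$.

Causal curves are taken to be locally Lipschitz; piecewise smooth curves lead to the same notions below. The Cauchy development $D_M(U)$ is the set of points through which every inextendible causal curve meets $U$. A smooth spacelike Cauchy surface, with its induced orientation, will be called a *slice*. The following facts are standard [15, Ch. 14].

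- A spacetime with a Cauchy surface is globally hyperbolic.
- Every inextendible causal curve meets a slice exactly once. Any two slices of $M$ are oriented-diffeomorphic, by the flow of a timelike vector field.
- If $U$ is open in a slice, then $D_M(U)$ is open and causally convex.

**Proposition 2.1** (Bernal–Sánchez [1], [2, Thm 1.2], applied to each component). *Let $\Sigma$ be a slice of $M\in\mathsf{Loc}$. Then $M$ can be identified with $\mathbb R\times\Sigma$, with the product orientation and $\partial_t$ future-directed, so that $\Sigma$ is $\{0\}\times\Sigma$, every level set of $t$ is a slice, and the metric is $b_t\,(dt^2-h_t)$. Here the positive functions $b_t$ and the Riemannian metrics $h_t$ on $\Sigma$ depend smoothly on $t$.*

### 2.2 Regular Cauchy pairs

A *patch* is a nonempty, open, relatively compact subset of a slice with finitely many components. We write $U\Subset V$ if $\overline U$ is a compact subset of $V$. If a nonempty compact set $K$ lies in an open subset $V$ of a slice, then there is a patch $U$ with $K\subset U\Subset V$: cover $K$ by finitely many small coordinate balls.

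Following [8], a *regular Cauchy pair* $(S,T)$ consists of patches $S\Subset T$ in a slice $\Sigma$ with $\overline T\ne\Sigma$. The restriction on components is tacit in [8], where $D_M(S)$ and $D_M(T)$ must belong to $\mathscr O(M)$. If $\mathsf{Loc}$ is enlarged to admit infinitely many components, the restriction can be deleted throughout.

### 2.3 Locally covariant quantum field theory

A *locally covariant QFT* is a functor $\mathscr A$ from $\mathsf{Loc}$ to unital $C^*$-algebras and injective unital $*$-homomorphisms, subject to two axioms. The *timeslice axiom* says that Cauchy morphisms are sent to isomorphisms. *Einstein causality* says that the local algebras $\mathscr A(M;O):=\operatorname{im}\mathscr A(\iota_O)$ commute for causally disjoint regions; it is needed only in Section 3.3. By functoriality, $\mathscr A(M;O)$ increases with $O$ (isotony).

A chain of Cauchy morphisms

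$$M\xleftarrow{\ \alpha\ }P\xrightarrow{\ \beta\ }I\xleftarrow{\ \gamma\ }F\xrightarrow{\ \delta\ }N \tag{1}$$

induces the isomorphism $\mathscr A(\delta)\mathscr A(\gamma)^{-1}\mathscr A(\beta)\mathscr A(\alpha)^{-1}:\mathscr A(M)\to\mathscr A(N)$.

For a patch $U$ we abbreviate $\mathscr A_M(U):=\mathscr A(M;D_M(U))$. We need one familiar consequence of the timeslice axiom (cf. [16, Lem. 2.7]).

**Lemma 2.2.** *Let $U$ be a patch in a slice $\Sigma$ of $M$, and let $U\subset W\in\mathscr O(M)$. Then $\mathscr A_M(U)\subset\mathscr A(M;W)$. If $\Sigma\subset W$, then $\mathscr A(\iota_W)$ maps $\mathscr A_{M|_W}(U)$ onto $\mathscr A_M(U)$.*

*Proof.* The inextendible causal curves of an open causally convex set are its nonempty intersections with those of $M$. Hence $D_{M|_W}(U)=W\cap D_M(U)$, and $U$ is a Cauchy surface both for this set and for $D_M(U)$. The timeslice axiom gives $\mathscr A(M;W\cap D_M(U))=\mathscr A_M(U)$, and both claims follow. ∎

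## 3 Main results

Throughout, $\mathscr A$ is a locally covariant QFT.

### 3.1 The split property

**Definition 3.1** ([8]). A state on $\mathscr A(M)$ with GNS representation $\pi$ is *split* for a regular Cauchy pair $(S,T)$ if $\pi(\mathscr A_M(S))''\subset\mathfrak N\subset\pi(\mathscr A_M(T))''$ for some type I factor $\mathfrak N$.

All the geometry is contained in the next result, which does not mention states.

**Proposition 3.2.** *Identify a slice of $M$ with a slice of $N$ by any orientation-preserving diffeomorphism, and call both $\Sigma$. There are isomorphisms $\nu_\epsilon:\mathscr A(M)\to\mathscr A(N)$, $0<\epsilon\le1$, each induced by a chain (1), such that any patches $U\Subset V$ in $\Sigma$ obey*

$$\nu_\epsilon(\mathscr A_M(U))\subset\mathscr A_N(V),\qquad \mathscr A_N(U)\subset\nu_\epsilon(\mathscr A_M(V)) \tag{2}$$

*for all sufficiently small $\epsilon$.*

*Proof. The chain.* By Proposition 2.1, both spacetimes are $\mathbb R\times\Sigma$, with metrics $b_t(dt^2-h_t)$ on $M$ and $c_t(dt^2-k_t)$ on $N$. Shift the time coordinate of $N$ so that its given slice lies at $t=\epsilon$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. Put $\lambda=\chi(t/\epsilon)$ and $\mu=\chi(1-t/\epsilon)$, and let $I$ be $\mathbb R\times\Sigma$ with the same orientations and the metric

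$$g=(\lambda b_t+\mu c_{t-\epsilon})\,\bigl(dt^2-\lambda h_t-\mu k_{t-\epsilon}\bigr).$$

Since $\lambda=1$ for $t\le\epsilon/2$ and $\mu=1$ for $t\ge\epsilon/2$, this metric is Lorentzian, and

$$I\text{-causal vectors are }M\text{-causal for }t\le\epsilon/2\text{ and }N\text{-causal for }t\ge\epsilon/2. \tag{3}$$

Parametrize an inextendible causal curve of $I$ as $t\mapsto(t,x(t))$. Suppose its parameter interval had a finite end $t_*$. By (3), the part of the curve near $t_*$ would be causal in $M$ or in $N$. Prolonging the other end of that part at constant $x$ would give an inextendible causal curve of $M$ or $N$ missing the slice $t=t_*$, which is impossible. So $t$ ranges over $\mathbb R$, every level set of $t$ is a slice of $I$, and $I\in\mathsf{Loc}$.

The metric $g$ equals that of $M$ on $P=\{t<\epsilon/4\}$ and that of $N$ on $F=\{t>3\epsilon/4\}$. These sets are causally convex and contain the slices $t=0$ and $t=\epsilon$ respectively, so their inclusions form a chain (1). Let $\nu_\epsilon$ be the induced isomorphism. By Lemma 2.2, the chain identifies $\mathscr A_M(U)$ with $\mathscr A_I(\{0\}\times U)$ and $\mathscr A_N(U)$ with $\mathscr A_I(\{\epsilon\}\times U)$, for every patch $U$.

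*The estimate.* Given $U\Subset V$, choose $f\in C_0^\infty(\Sigma)$ supported in $V$ and equal to $1$ on $U$. By compactness there is a constant $C$, independent of $\epsilon$, that bounds the norm of $df$ in both $h_t$ and $k_t$ for $|t|\le1$. Along any inextendible causal curve of $I$, (3) gives $h_t(\dot x,\dot x)\le1$ or $k_{t-\epsilon}(\dot x,\dot x)\le1$ for almost every $t$. Therefore

$$|f(x(\epsilon))-f(x(0))|\le\int_0^\epsilon|df(\dot x)|\,dt\le C\epsilon .$$

Let $C\epsilon<1$. If one of $x(0)$, $x(\epsilon)$ lies in $U$, then $f$ is positive at the other, which thus lies in $V$. Hence

$$D_I(\{0\}\times U)\subset D_I(\{\epsilon\}\times V),\qquad D_I(\{\epsilon\}\times U)\subset D_I(\{0\}\times V),$$

and isotony gives (2). ∎

**Theorem 3.3** (Fewster [8, Thm 3.4]). *Let $M,N\in\mathsf{Loc}$ have oriented-diffeomorphic Cauchy surfaces, and let $\omega$ be a state on $\mathscr A(N)$ that is split for every regular Cauchy pair in $N$. For each regular Cauchy pair $(S,T)$ in $M$, some chain (1) induces an isomorphism $\nu$ such that $\omega\circ\nu$ is split for $(S,T)$. In the GNS representation of this state, a type I factor lies between the von Neumann algebras of any $O_1,O_2\in\mathscr O(M)$ with $O_1\subset D_M(S)$ and $D_M(T)\subset O_2$.*

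*Proof.* Apply Proposition 3.2 to the slice containing $(S,T)$ and any slice of $N$. Choose patches with $S\Subset S_1\Subset T_1\Subset T$. Let $(\mathscr H,\pi,\Omega)$ be the GNS triple of $\omega$, and let $\mathfrak N$ be a type I factor for the regular Cauchy pair $(S_1,T_1)$ in $N$. For all small $\epsilon$, (2) gives

$$\pi\nu_\epsilon(\mathscr A_M(S))''\subset\pi(\mathscr A_N(S_1))''\subset\mathfrak N\subset\pi(\mathscr A_N(T_1))''\subset\pi\nu_\epsilon(\mathscr A_M(T))''. \tag{4}$$

As $(\mathscr H,\pi\nu_\epsilon,\Omega)$ is a GNS triple for $\omega\circ\nu_\epsilon$, we may take $\nu=\nu_\epsilon$. The last statement follows by isotony. ∎

This completes the proof of the main theorem. As in [8, 17], local quasi-equivalence removes the dependence of the state on the pair. Suppose each $\mathscr A(M)$ is given a set of states $\mathscr S(M)$ such that:

- **(S1)** $\mathscr A(\psi)^*\mathscr S(N)=\mathscr S(M)$ for every Cauchy morphism $\psi:M\to N$.
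- **(S2)** If $\pi_1,\pi_2$ are GNS representations of states in $\mathscr S(M)$ and $W\in\mathscr O(M)$ is relatively compact, then $\pi_1(A)\mapsto\pi_2(A)$ extends to an isomorphism $\pi_1(\mathscr A(M;W))''\to\pi_2(\mathscr A(M;W))''$.

**Corollary 3.4** ([8, Thm 3.7]). *If the state $\omega$ in Theorem 3.3 belongs to $\mathscr S(N)$, then every state in $\mathscr S(M)$ is split for every regular Cauchy pair in $M$.*

*Proof.* Given $(S,T)$, Theorem 3.3 and (S1) supply one state in $\mathscr S(M)$ that is split for it. Let $B\supset T$ be a finite union of relatively compact coordinate balls in $M$. Then $W=I^+(B)\cap I^-(B)$ is a relatively compact member of $\mathscr O(M)$ containing $T$, so $\mathscr A_M(T)\subset\mathscr A(M;W)$ by Lemma 2.2. The isomorphism in (S2) carries the split inclusion to the representation of any other state in $\mathscr S(M)$. ∎

### 3.2 Partial Reeh–Schlieder results

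**Definition 3.5** ([8]). A state on $\mathscr A(M)$ with GNS triple $(\mathscr H,\pi,\Omega)$ is *Reeh–Schlieder* for a regular Cauchy pair $(S,T)$ if $\Omega$ is cyclic for $\pi(\mathscr A_M(S))''$ and separating for $\pi(\mathscr A_M(T))''$.

**Theorem 3.6** ([8, Thms 3.11 and 3.14, Remark 3.15]). *Let $M,N\in\mathsf{Loc}$ have oriented-diffeomorphic Cauchy surfaces, and let finitely many regular Cauchy pairs be given in a slice $\Sigma$ of $M$. Some chain (1) induces an isomorphism $\nu$ with both of the following properties, for every state $\omega$ on $\mathscr A(N)$.*

*(a) If $\omega$ is split for all regular Cauchy pairs, then $\omega\circ\nu$ is split for each given pair.*

*(b) If $\omega$ is Reeh–Schlieder for all regular Cauchy pairs, then $\omega\circ\nu$ is Reeh–Schlieder for each given pair.*

*Proof.* For a given pair $(S,T)$, choose patches $S_2\Subset S$ and $T_2\Supset T$ with $\overline{T_2}\ne\Sigma$. For all small $\epsilon$, (2) gives

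$$\mathscr A_N(S_2)\subset\nu_\epsilon(\mathscr A_M(S)),\qquad\nu_\epsilon(\mathscr A_M(T))\subset\mathscr A_N(T_2).$$

Cyclicity passes to larger algebras and the separating property to smaller ones, so the hypothesis for $(S_2,T_2)$ yields (b). Part (a) follows from (4). Altogether only finitely many upper bounds on $\epsilon$ have been imposed, and none depends on $\omega$. ∎

The statement for a single region ([16, Thm 4.1], [8, Thm 3.11]) is deduced as in [8]. For this step alone we use the theorem that a compact acausal spacelike submanifold with boundary, connected or not, lies in a slice [2, Thm 1.1 and §4].

**Corollary 3.7.** *Let $\omega$ obey the hypothesis of (b), and let $O\in\mathscr O(M)$ be relatively compact with $O':=M\setminus\overline{J(O)}\neq\emptyset$. For some $\nu$ induced by a chain (1), the GNS vector of $\omega\circ\nu$ is cyclic and separating for the von Neumann algebra of $O$.*

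*Proof.* Extend two small spacelike discs, one in $O$ and one in $O'$, to a slice $\Sigma$. The compact set $J(\overline O)\cap\Sigma$ misses $O'$, so it lies in a patch $T$ with $\overline T\ne\Sigma$. Then $O\subset D_M(T)$. For any patch $S\Subset O\cap\Sigma$, Lemma 2.2 and isotony give $\mathscr A_M(S)\subset\mathscr A(M;O)\subset\mathscr A_M(T)$. Apply Theorem 3.6(b) to $(S,T)$. ∎

### 3.3 Standard split inclusions

Suppose $\omega$ obeys both hypotheses of Theorem 3.6, and let $(S,T)$ be a regular Cauchy pair with $T\ne\overline S$, as is automatic for connected $M$. Following [8], apply the theorem to $(S,T)$ and $(\tilde S,T)$, where $\tilde S\Subset T\setminus\overline S$ is a patch. Write $\mathfrak R_U=\pi\nu(\mathscr A_M(U))''$.

Einstein causality gives $\mathfrak R_{\tilde S}\subset\mathfrak R_S'\cap\mathfrak R_T$. Thus $\Omega$ is cyclic and separating for each of $\mathfrak R_S$, $\mathfrak R_T$ and $\mathfrak R_S'\cap\mathfrak R_T$, and $(\mathfrak R_S,\mathfrak R_T,\Omega)$ is a standard split inclusion in the sense of [7].

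### 3.4 The distal split property

The inclusions (4) use only one split pair $(S_1,T_1)$ in $N$. It may happen that each patch $S_1$ with $\overline{S_1}\ne\Sigma$ is known to be split only inside some sufficiently large $T_1$. Given a patch $S$ with $\overline S\ne\Sigma$, we then choose $S_1\Supset S$, $T_1$ and $T\Supset T_1$ in that order, and (4) gives [8, Thm 3.16].

The identification of the slices in Proposition 3.2 is also arbitrary. This gives the vanishing of splitting distances [8, Cor. 3.21] without the iteration used there, and without bounds on the derivatives of the diffeomorphism.

**Corollary 3.8.** *Assume (S1) and (S2). Let $M$ be Minkowski space and $\Sigma$ its time-zero hyperplane, and suppose some state in $\mathscr S(M)$ is split for some regular Cauchy pair $(S_1,T_1)$ in $\Sigma$. If $S$ is the image of an open ball under a diffeomorphism of $\Sigma$, then every state in $\mathscr S(M)$ is split for every regular Cauchy pair $(S,T)$ in $\Sigma$.*

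*Proof.* Let $B_r$ be the ball of radius $r$ about the origin. Write $S=\psi(B_1)$, where, after composing with a reflection if necessary, $\psi$ preserves orientation. Choose $R>1$ with $\psi(B_R)\subset T$. A radial stretch followed by a translation gives an orientation-preserving diffeomorphism $\rho$ with $\rho(B_1)\Subset S_1$ and $T_1\Subset\rho(B_R)$.

Take $N=M$ and identify the slices by $\rho\circ\psi^{-1}$. Then $S\Subset S_1\Subset T_1\Subset T$, so (4) and (S1) give a state in $\mathscr S(M)$ that is split for $(S,T)$. The others are split by (S2), as in Corollary 3.4. ∎

## 4 Summary

Two spacetimes with identified Cauchy surfaces are linked by an explicit family of chains, whose isomorphisms preserve localization up to any prescribed margin as $\epsilon\to0$. The proof is a bound on the change of one bump function along a causal curve. Placing the margins between $S$ and $T$ transports the split property. Placing them inside $S$ and outside $T$ transports the Reeh–Schlieder property, and a sufficiently small $\epsilon$ does both.
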